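\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bs}{\bm{s}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bI}{\bm{I}}
\newcommand{\gb}{\bar{\gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Joint Code, Power and Receiver Optimization for Energy-Efficient
CDMA: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the uplink CDMA game in which each of $K$ users selects
a transmit power, a spreading code of length $N$ and a linear receiver so as
to maximize its number of delivered bits per Joule. Buzzi and Poor stated that
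this game has a unique Nash equilibrium, whose codes minimize the total mean
square error (TMSE), and which is Pareto-optimal for $K\le N$. A short,
self-contained proof is given here, based on one perturbation of the codes and
one monotone scalar equation. It shows that, for all $K$, $N$ and power
limits, there is exactly one equilibrium with TMSE-minimizing codes, in the
sense of uniqueness used by Buzzi and Poor, and it gives the equilibrium
powers explicitly. For $K\le N$ this equilibrium is Pareto-optimal and is the
only one. The remaining part of the original statement, namely that no other
equilibrium exists when $K>N$, is false: counterexamples are given for every
$K>N\ge2$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{E}{nergy} efficiency in code division multiple access (CDMA)
networks has long been studied by letting the terminals play a non-cooperative
game whose payoff is throughput per unit of power. The strategy of a terminal
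was at first its transmit power alone \cite{goodman,saraydar}, and the linear
receiver was added in \cite{meshkati}. Buzzi and Poor \cite{BP} added the
spreading code as well. Their main result, \cite[Proposition~2]{BP}, asserts
existence and uniqueness of the Nash equilibrium of the resulting game, and its
Pareto optimality when the number of users $K$ does not exceed the processing
gain $N$. The argument draws on a relation between individual and total mean
square error (MSE) \cite{honig}, on the convergence theory of code adaptation
\cite{ulukus,anigstein,rose}, and on the quasi-concavity argument of
\cite{saraydar}. General existence conditions for games in powers and codes
are given in \cite{sung}. The later paper \cite{BPZ}, on widely-linear
receivers, extends the fixed-point analysis of \cite{anigstein} and then
obtains existence from a theorem on separable games.

Code design at fixed powers is well understood. In an optimal set, the
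``oversized'' users occupy one dimension each and the others fill the remaining
dimensions evenly \cite{VA}; the related power control problem is treated in
\cite{VAT}. Code adaptation also has suboptimal fixed points, which are
unstable \cite{rose,anigstein}. In frame theory, the absence of non-global
local minima was proved for the frame potential by Benedetto and Fickus
\cite{BF}, for unequal norms in \cite{casazza}, and for strictly convex
potentials in \cite{MRS}. Proposition~\ref{prop:codes} below is thus known in
substance. Its proof uses the perturbation of \cite{BF}, of which a streamlined
account is in \cite{mixon}, and the idea of getting optimal codes from
compactness is also taken from \cite{BF}. Writing the perturbation explicitly
lets us treat all users at once, without sorting them into classes.

\subsection{Summary of the results}
The difficulty in the joint game is that the best codes depend on the powers
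and the best powers depend on the codes. Our main observation is that this
coupling passes through a single number, the least eigenvalue of the signal
covariance matrix. The contributions are as follows.

\begin{itemize}
\item[-] We prove that the equilibrium described in \cite[Proposition~2]{BP}
exists and is the only one of that description, for all $K$, $N$ and power
limits. Its powers are obtained from one scalar equation.
\item[-] For $K\le N$ we prove the whole statement, including Pareto optimality
and uniqueness among all Nash equilibria.
\item[-] For every $K>N\ge2$ we show that uniqueness among all Nash equilibria
fails for suitable power limits. This part of the statement of \cite{BP}
therefore cannot be proved, and it is the only part that we do not prove.
\end{itemize}

The proof uses the spectral theorem, the existence of a minimum on a compact
set and elementary calculus. It needs no fixed-point theorem, no majorization
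and no convergence analysis, and none of the results cited above is assumed.

\subsection{Outline of the paper}
Section~\ref{sec:model} sets up the game and the statement to be proved.
Section~\ref{sec:prelim} finds the best responses and the optimal codes at
fixed powers, and Section~\ref{sec:main} completes the proof.
Sections~\ref{sec:more} and~\ref{sec:num} contain the counterexamples, and
Section~\ref{sec:concl} concludes. The Appendix, on which the main proof does
not depend, relates the equilibrium to the iteration used in \cite{BP}.

\section{System model and problem statement}\label{sec:model}

We adopt the real, synchronous, single-cell model of \cite{BP}. User $k$ has a
unit-norm code $\bs_k\in\mathbb{R}^N$, a receiver $\bd_k\in\mathbb{R}^N$, a
power $p_k\in[0,P_{k,\max}]$ with $P_{k,\max}>0$, and a channel gain
$h_k\ne0$. We take $h_k>0$, since its sign can be absorbed in the code. The
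noise is white with variance $\sigma^2=\mathcal{N}_0/2>0$. It is convenient to
work with the received powers and their limits,
\[
q_k=p_kh_k^2,\qquad Q_k=P_{k,\max}h_k^2 ,
\]
and with the matrices
\[
\bR=\sum_{i=1}^K q_i\bs_i\bs_i^T,\quad \bR_k=\bR-q_k\bs_k\bs_k^T,\quad
\bM=\sigma^2\bI+\bR .
\]
The signal-to-interference plus noise ratio (SINR) and the utility of user $k$
are
\begin{equation}\label{eq:sinr}
\gamma_k=\frac{q_k(\bd_k^T\bs_k)^2}{\bd_k^T(\sigma^2\bI+\bR_k)\bd_k},
\qquad u_k=\kappa\,\frac{f(\gamma_k)}{p_k},
\end{equation}
with $u_k=0$ if $p_k=0$ or $\bd_k=\bm0$. Here $\kappa>0$ is the information
rate, and $f(\gamma)=(1-e^{-\gamma})^B$ for packets of $B\ge2$ bits.

Only two properties of $f$ are needed. First, $f$ is strictly increasing from
$f(0)=0$. Second, $f(\gamma)/\gamma$ increases strictly up to the positive root
$\gb$ of $f(\gamma)=\gamma f'(\gamma)$ and decreases strictly afterwards. The
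latter holds because the derivative of $f(\gamma)/\gamma$ has the sign of
$B-(e^\gamma-1)/\gamma$, which decreases strictly from $B-1$ to $-\infty$.

With $\bS=[\bs_1,\dots,\bs_K]$ and $\bD=[\bd_1,\dots,\bd_K]$, the total MSE
(TMSE) is
\begin{equation}\label{eq:E}
E(\bS,\bD)=\sum_{k=1}^K\left(1-2\sqrt{q_k}\,\bd_k^T\bs_k
+\bd_k^T\bM\bd_k\right).
\end{equation}
Completing the square shows that it is minimized in $\bD$ by the minimum MSE
(MMSE) receivers $\bd_k=\sqrt{q_k}\,\bM^{-1}\bs_k$, with value
\begin{equation}\label{eq:J}
J(\bS)=K-\tr(\bM^{-1}\bR)=K-N+\sigma^2\tr\bM^{-1}.
\end{equation}

\subsection{The game and the statement of Buzzi and Poor}
Each user selects $(p_k,\bs_k,\bd_k)$ to maximize $u_k$. A profile is a
\emph{Nash equilibrium} if no user can gain by changing its own triple. It is
\emph{Pareto-optimal} if no profile is better for some user and worse for none.
Proposition~2 of \cite{BP} makes three assertions.

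\begin{itemize}
\item[(A)] There is a Nash equilibrium whose codes and receivers result from
the TMSE iteration \cite[eq.~(17)]{BP}, and whose powers are
$p_k=\min\{\bar p_k,P_{k,\max}\}$, where $\bar p_k$ is the power at which the
maximum SINR of user $k$ equals $\gb$.
\item[(B)] The equilibrium is unique.
\item[(C)] It is Pareto-optimal if $K\le N$.
\end{itemize}

As in \cite{BP}, uniqueness disregards the scaling of the receivers, and two
code sets are identified when they give $\bR$ the same eigenvalues. The sign of
a receiver does not affect \eqref{eq:sinr}, and we fix it by
$\bd_k^T\bs_k\ge0$.

In \cite{BP}, the result of the iteration means a stable fixed point, that is,
a global minimizer of the TMSE; the equivalence of these two notions is proved
in the Appendix. Accordingly, we call an equilibrium \emph{TMSE-optimal} if its
codes minimize $J$ when the powers are held at their equilibrium values.

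\section{Preliminary results}\label{sec:prelim}

\subsection{Best responses}
Let $\nu_k=\sigma^2+\lambda_{\min}(\bR_k)$. This number does not depend on the
strategy of user $k$.

\begin{lemma}\label{lem:br}
A profile is a Nash equilibrium if and only if, for every $k$,
\begin{itemize}
\item[(i)] $\bs_k$ is an eigenvector of $\bR_k$ for its least eigenvalue, and
$\bd_k$ is a nonzero multiple of $\bs_k$;
\item[(ii)] $q_k=\min\{Q_k,\gb\nu_k\}$.
\end{itemize}
In that case $\gamma_k=q_k/\nu_k$, and $\bd_k$ is the MMSE receiver up to
scaling.
\end{lemma}

\begin{IEEEproof}
In \eqref{eq:sinr}, the numerator of $\gamma_k$ is at most $q_k\|\bd_k\|^2$ and
the denominator is at least $\nu_k\|\bd_k\|^2$. Hence, for $q_k>0$,
\[
u_k\le\kappa h_k^2\,f(q_k/\nu_k)/q_k ,
\]
with equality exactly when (i) holds. The right side is positive, and its
unique maximizer on $(0,Q_k]$ is given by (ii). Finally, under (i) the code
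$\bs_k$ is an eigenvector of $\bM$, so $\bM^{-1}\bs_k$ is parallel to it.
\end{IEEEproof}

Condition (ii) is the power rule in (A), with $\bar p_k=\gb\nu_k/h_k^2$.

\subsection{MSE minimization at fixed powers}
The following remark will be used twice.

\begin{lemma}\label{lem:root}
Let $K>N$, and let $a_1,\dots,a_K$ be continuous functions on $(0,\infty)$,
each strictly decreasing from $+\infty$ to $0$. Then
$\sum_k\min\{1,a_k(\mu)\}=N$ has exactly one root.
\end{lemma}

\begin{IEEEproof}
The sum is continuous and nonincreasing, with limits $K$ and $0$, so a root
exists. At a root some $a_k$ is below $1$, so the sum is less than $N$ at every
larger $\mu$.
\end{IEEEproof}

Since the code sets form a compact set, $J$ has a minimizer for any powers. We
now describe all its local minimizers, writing $y^+=\max\{y,0\}$.

\begin{proposition}\label{prop:codes}
Fix positive powers, let $\bS$ be a local minimizer of $J$, and let
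$\mu=\lambda_{\min}(\bR)$.
\begin{itemize}
\item[(a)] For every $k$,
\begin{equation}\label{eq:eig}
\bR\bs_k=\max\{\mu,q_k\}\,\bs_k .
\end{equation}
The least eigenvalue of $\bR_k$ is $(\mu-q_k)^+$, and $\bs_k$ is an eigenvector
for it.
\item[(b)] If $K\le N$, the codes are orthonormal. If $K>N$, then $\mu$ is the
unique positive root of
\begin{equation}\label{eq:level}
\sum_{k=1}^K\min\{1,q_k/\mu\}=N ,
\end{equation}
and the eigenvalues of $\bR$ are the powers $q_k$ that exceed $\mu$, completed
by copies of $\mu$.
\item[(c)] The eigenvalues of $\bR$ depend only on the powers, and $\bS$ is a
global minimizer.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
(a) Put $\bx_i=\sqrt{q_i}\,\bs_i$. By \eqref{eq:J}, a small change
$\bm\Delta$ in $\bR$ changes $J$ by
\begin{equation}\label{eq:dJ}
-\sigma^2\tr(\bM^{-2}\bm\Delta)+O(\|\bm\Delta\|^2).
\end{equation}
The gradient of $J$ in $\bx_i$ is thus $-2\sigma^2\bM^{-2}\bx_i$, and at a
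local minimum on the sphere it is parallel to $\bx_i$. As $\bM$ is positive
definite, it follows that $\bR\bx_i=\rho_i\bx_i$ for some $\rho_i$. Clearly
$\rho_i\ge\mu$ and $\rho_i=\bs_i^T\bR\bs_i\ge q_i$.

Suppose that $\rho_k>\max\{\mu,q_k\}$ for some $k$, and set
\[
c_i=\rho_k\delta_{ik}-\bx_i^T\bx_k ,\qquad i=1,\dots,K,
\]
with $\delta_{ik}$ the Kronecker symbol. Then
$\sum_ic_i\bx_i=\rho_k\bx_k-\bR\bx_k=\bm0$ and $c_k=\rho_k-q_k>0$. Since
distinct eigenspaces are orthogonal, $c_i=0$ unless $\rho_i=\rho_k$. Let $\bv$
be a unit eigenvector of $\bR$ for $\mu$; it is orthogonal to every $\bx_i$
with $c_i\ne0$. For small $t$, the vectors
\[
\bx_i(t)=\sqrt{1-t^2c_i^2/q_i}\;\bx_i+tc_i\bv
\]
therefore still have squared norms $q_i$. In $\sum_i\bx_i(t)\bx_i(t)^T$ the
terms linear in $t$ cancel, because $\sum_ic_i\bx_i=\bm0$, so
\[
\bm\Delta=t^2\sum_ic_i^2\left(\bv\bv^T-\bs_i\bs_i^T\right)+O(|t|^3).
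\]
By \eqref{eq:dJ}, $J$ changes by
\[
-\sigma^2t^2\left[\frac1{(\sigma^2+\mu)^2}-\frac1{(\sigma^2+\rho_k)^2}\right]
\sum_ic_i^2+O(|t|^3),
\]
which is negative for small $t\ne0$. This contradiction proves \eqref{eq:eig}.

It follows that $\bR_k\bs_k=(\mu-q_k)^+\bs_k$. No eigenvalue of $\bR_k$ is
smaller, since $\bR_k\succeq0$ and $\bR_k\succeq(\mu-q_k)\bI$.

(b) Because $\bs_k^T\bR_k\bs_k=\sum_{i\ne k}q_i(\bs_i^T\bs_k)^2$, we have
$\bR_k\bs_k=\bm0$ exactly when $\bs_k$ is orthogonal to all the other codes. If
$K\le N$, every $\bR_k$ is singular, so by (a) the codes are orthonormal.

If $K>N$ they cannot be orthonormal, so (a) forces $\mu>0$. Then
\[
N=\tr(\bR^{-1}\bR)=\sum_kq_k\bs_k^T\bR^{-1}\bs_k ,
\]
which by \eqref{eq:eig} is \eqref{eq:level}. The root is unique by
Lemma~\ref{lem:root}. As for the eigenvalues, the codes span $\mathbb{R}^N$;
each code with $q_k>\mu$ has eigenvalue $q_k$ and is orthogonal to all the
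others, and each remaining code has eigenvalue $\mu$.

(c) By (b), all local minimizers give $\bR$ the same eigenvalues, and hence
give $J$ the same value. A global minimizer is among them.
\end{IEEEproof}

\section{Equilibrium of the cross-layer game}\label{sec:main}

We can now prove the main result. Define
\[
w(\mu)=\max\left\{\gb\sigma^2,\ \frac{\gb}{1+\gb}(\sigma^2+\mu)\right\}.
\]

\begin{proposition}\label{prop:main}
For all $K$, $N$, channel gains and power limits, a TMSE-optimal Nash
equilibrium exists. It uses MMSE receivers and the powers
$p_k=\min\{\bar p_k,P_{k,\max}\}$. It is unique: any two such equilibria have
the same powers, SINRs, utilities and eigenvalues of $\bR$. Moreover:
\begin{itemize}
\item[-] If $K\le N$, its codes are orthonormal and
$q_k=\min\{Q_k,\gb\sigma^2\}$. It is Pareto-optimal, and the game has no other
Nash equilibrium.
\item[-] If $K>N$, then $q_k=\min\{Q_k,w(\mu^*)\}$, where $\mu^*$ is the unique
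positive root of
\begin{equation}\label{eq:master}
\sum_{k=1}^K\min\left\{1,\ \frac{Q_k}{\mu},\ \frac{w(\mu)}{\mu}\right\}=N .
\end{equation}
\end{itemize}
\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{lem:br}, every equilibrium has positive powers, MMSE receivers
and the stated power rule.

Let $K\le N$. In every profile $\bR_k$ is singular, so $\nu_k=\sigma^2$. By
Lemma~\ref{lem:br}, the equilibria are exactly the profiles with orthonormal
codes, $\bd_k$ a nonzero multiple of $\bs_k$, and
$q_k=\min\{Q_k,\gb\sigma^2\}$. They share the same SINRs and eigenvalues, and
they are TMSE-optimal by Proposition~\ref{prop:codes}. The best utility
available to a user depends on the other users only through $\nu_k$, which is
constant. At equilibrium each user thus attains its maximum over all profiles,
which proves Pareto optimality.

Let $K>N$. Consider any positive powers, any code set minimizing $J$ at these
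powers, and $\bd_k=\bs_k$. By Proposition~\ref{prop:codes}, condition (i) holds
and $\nu_k=\sigma^2+(\mu-q_k)^+$, where $\mu$ is the root of \eqref{eq:level}.
The profile is therefore an equilibrium if and only if
\[
q_k=\min\left\{Q_k,\ \gb\left(\sigma^2+(\mu-q_k)^+\right)\right\}
\quad\text{for all }k.
\]
For given $\mu$, the function $q\mapsto\gb(\sigma^2+(\mu-q)^+)$ is
nonincreasing. It has the fixed point $w(\mu)$, as one checks separately for
$\mu\le\gb\sigma^2$ and for $\mu>\gb\sigma^2$. The last condition is hence
equivalent to
\begin{equation}\label{eq:power}
q_k=\min\{Q_k,w(\mu)\}\quad\text{for all }k.
\end{equation}

Substituting \eqref{eq:power} into \eqref{eq:level} gives \eqref{eq:master}.
Each function $\min\{Q_k,w(\mu)\}/\mu$ is continuous and decreases strictly
from $+\infty$ to $0$, so \eqref{eq:master} has exactly one root $\mu^*$ by
Lemma~\ref{lem:root}. Every TMSE-optimal equilibrium thus has $\mu=\mu^*$. This
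determines its powers by \eqref{eq:power}, its eigenvalues by
Proposition~\ref{prop:codes}, and its SINRs
$\gamma_k=q_k/(\sigma^2+(\mu^*-q_k)^+)$. Uniqueness follows.

For existence, set $q_k=\min\{Q_k,w(\mu^*)\}$, take any minimizer of $J$ at
these powers, and let $\bd_k=\bs_k$. By \eqref{eq:master}, the root of
\eqref{eq:level} is $\mu^*$. So \eqref{eq:power} holds, and the profile is an
equilibrium.
\end{IEEEproof}

If $N=1$, then $J$ does not depend on the codes, so in this case too there is
no other equilibrium. If $K>N$ and $w(\mu^*)\le Q_k$ for all $k$, then
\eqref{eq:master} gives $\mu^*=\alpha\,w(\mu^*)$ with $\alpha=K/N$, and hence
\begin{equation}\label{eq:wbe}
q_k=\frac{\gb\sigma^2}{1-\gb(\alpha-1)} ,
\end{equation}
in agreement with \cite{VAT} and \cite[Section~VI-C]{BP}.

\section{Further equilibria in the oversaturated scenario}\label{sec:more}

The argument of \cite{BP} passes from the uniqueness of the stable fixed point
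of an iteration to the uniqueness of the Nash equilibrium. An unstable fixed
point, however, can be an equilibrium: the perturbation in
Proposition~\ref{prop:codes} moves several codes together, whereas a Nash
deviation moves only one. The suboptimal configurations known at fixed powers
\cite{rose,anigstein} can in fact persist when the powers are also chosen
selfishly. Below, $\be_1,\dots,\be_N$ is the standard basis of $\mathbb{R}^N$.

\begin{proposition}\label{prop:counter}
For every $K>N\ge2$ and any channel gains, there are power limits for which the
game has two Nash equilibria that differ both in the eigenvalues of $\bR$ and
in the utilities.
\end{proposition}

\begin{IEEEproof}
Let $m=K-N+1\ge2$, and choose $Q$ and $a$ with
\[
0<Q\le\gb\sigma^2,\qquad Q/m<a\le Q/(m-1).
\]
Set $Q_k=Q$ for $k<N$ and $Q_k=a$ for the other $m$ users. Since
$Q_k\le\gb\sigma^2\le\gb\nu_k$, condition (ii) of Lemma~\ref{lem:br} reduces to
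$q_k=Q_k$.

Take these powers, with $\bd_k=\bs_k=\be_k$ for $k<N$ and $\bd_k=\bs_k=\be_N$
for $k\ge N$. For $k<N$ we have $\bR_k\bs_k=\bm0$. For $k\ge N$ we have
$\bR_k=\diag(Q,\dots,Q,(m-1)a)$, with $(m-1)a\le Q$. Condition (i) thus holds,
and the profile is an equilibrium with
\[
\bR=\diag(Q,\dots,Q,ma),\qquad \nu_1=\sigma^2 .
\]

The TMSE-optimal equilibrium has the same powers. The number
$\mu=((N-1)Q+ma)/N$ exceeds all of them and solves \eqref{eq:level}, so there
$\bR=\mu\bI$ and $\nu_1=\sigma^2+\mu-Q>\sigma^2$. The eigenvalues differ, and
user~1 has a strictly smaller utility.
\end{IEEEproof}

For instance, let $K=3$, $N=2$ and $Q_k=\sigma^2$, noting that $\gb>1$. The
codes $\be_1,\be_2,\be_2$ give an equilibrium with SINRs $(1,\frac12,\frac12)$.
Three codes at $120^\circ$ give an equilibrium with SINRs
$(\frac23,\frac23,\frac23)$. As the powers coincide, this also contradicts the
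uniqueness asserted for the SINR game in \cite[Proposition~1]{BP}.

\section{A numerical example}\label{sec:num}

Uniqueness can also fail when no power limit is active. Take $N=64$, $K=70$ and
$B=120$, as in \cite[Fig.~10]{BP}, and let $Q_k\ge21\sigma^2$ for all $k$. Here
$\gb\approx6.689$; the verification below needs only $6<\gb<7$.

Give user~1 the code $\be_1$ and the received power $\gb\sigma^2$. Give the
other $69$ users the common received power
\[
q=\frac{\gb\sigma^2}{1-2\gb/21}<21\sigma^2 ,
\]
and codes in the $63$-dimensional complement of $\be_1$ such that
$\sum_{k\ge2}\bs_k\bs_k^T$ is $69/63$ times the identity on that complement.
Such codes exist by Proposition~\ref{prop:codes}, applied with equal powers.
Let $\bd_k=\bs_k$ for all $k$.

User~1 suffers no interference and satisfies (i) and (ii). For $k\ge2$, the
matrix $\bR_k$ has eigenvalue $2q/21$ along $\bs_k$, eigenvalue $\gb\sigma^2$
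along $\be_1$, and eigenvalue $69q/63$ in the other directions. The first is
the least, since $2q/21<2\sigma^2<\gb\sigma^2$. Moreover,
$q=\gb(\sigma^2+2q/21)$. By Lemma~\ref{lem:br} the profile is a Nash
equilibrium, and every user attains the SINR $\gb$.

Its received powers are about $6.69\sigma^2$ for user~1 and $18.43\sigma^2$ for
the others. At the TMSE-optimal equilibrium, \eqref{eq:wbe} gives about
$17.94\sigma^2$ for everyone. The utility of user~1 thus differs between the
two equilibria by a factor of about $2.7$.

\section{Conclusion}\label{sec:concl}

The energy-efficiency game in powers, codes and receivers has been reduced to
the eigenvector relation \eqref{eq:eig} and the scalar equation
\eqref{eq:master}. This proves assertions (A) and (C) of Buzzi and Poor in
full, and it proves (B) among the equilibria described in (A). Among all Nash
equilibria, (B) holds for every choice of the power limits if and only if
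$K\le N$ or $N=1$. In an oversaturated system, the minimization of the TMSE
should therefore be regarded as a rule that selects one equilibrium, since
selfish behavior alone does not enforce it.

\section*{Appendix}

Here we show that, at fixed positive powers, the stable fixed points of the
iteration \cite[eq.~(17)]{BP} are exactly the minimizers of $J$. Results of
this kind are due to \cite{ulukus,anigstein}; a proof is included so that
assertion (A) does not rest on them.

One step of the iteration computes the MMSE receivers $\bD$ and then replaces
each code by
\[
\sqrt{q_k}\left(q_k\bD\bD^T+\eta_k\bI\right)^{-1}\bd_k ,
\]
where the multiplier $\eta_k$ gives unit norm. Since $\bD\bD^T=\bR\bM^{-2}$,
the substitution $\eta_k=q_k\theta_k$ turns the new code into
\begin{equation}\label{eq:T}
\bM\left(\bR+\theta_k\bM^2\right)^{-1}\bs_k .
\end{equation}
The code $\bs_k$ lies in the range of $\bR$. On an eigenspace of $\bR$ with
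eigenvalue $\rho>0$, the matrix in \eqref{eq:T} acts as the scalar
$(\sigma^2+\rho)/(\rho+\theta_k(\sigma^2+\rho)^2)$. As $\theta_k$ runs over
$(0,\infty)$, this scalar decreases strictly from a value above $1$ to $0$.
Exactly one $\theta_k>0$ therefore gives unit norm, and it depends continuously
on $\bS$. This defines a continuous map $\bS\mapsto T(\bS)$.

\emph{Descent.} By \eqref{eq:E}, for fixed $\bD$ the TMSE is a constant plus
$\sum_k(q_k\bs_k^T\bD\bD^T\bs_k-2\sqrt{q_k}\,\bd_k^T\bs_k)$. The new code is
the unique minimizer over $\mathbb{R}^N$ of the $k$-th term plus
$\eta_k\|\bs_k\|^2$, and hence the unique minimizer of that term over unit
vectors. Consequently
\[
J(T(\bS))\le E(T(\bS),\bD)\le E(\bS,\bD)=J(\bS),
\]
and $J(T(\bS))=J(\bS)$ only if $T(\bS)=\bS$. In particular, every minimizer of
$J$ is a fixed point.

\emph{Fixed points.} The vector \eqref{eq:T} equals $\bs_k$ if and only if
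$\theta_k\bM^2\bs_k=\sigma^2\bs_k$. The fixed points are thus the code sets in
which every code is an eigenvector of $\bR$. By Lemma~\ref{lem:br} they include
the codes of every Nash equilibrium, so stability is essential in (A). At a
fixed point, taking the trace of $\bR$ on an eigenspace shows that its
eigenvalue times its dimension is a sum of some of the $q_k$. Hence $J$ takes
only finitely many values on the fixed points.

\emph{Stability.} A rotation of a fixed point is again a fixed point, so
stability cannot require a return to the very same codes. Call a fixed point
$\bS$ \emph{stable} if $J(T^n(\bS'))\to J(\bS)$ for all $\bS'$ near $\bS$. For
a stable $\bS$, descent gives $J(\bS')\ge J(\bS)$ for such $\bS'$. So $\bS$ is
a local minimizer, and it is a global one by Proposition~\ref{prop:codes}.

Conversely, let $\bS$ be a global minimizer. For $\bS'$ near $\bS$, the value
$J(\bS')$ is below every non-minimal value taken by $J$ on the fixed points.
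The sequence $J(T^n(\bS'))$ is nonincreasing, so by continuity any limit point
$\bS''$ of $T^n(\bS')$ satisfies $J(T(\bS''))=J(\bS'')\le J(\bS')$. Then
$\bS''$ is a fixed point, and so it is a minimizer. Hence
$J(T^n(\bS'))\to J(\bS)$, and $\bS$ is stable.

\end{document}
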